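# Conditioning on Similarity: A Short Proof of the Multi-resolution Rates, With and Without Variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Multi-resolution prediction* forecasts the outcome of an individual with infinitely many attributes by using only the first $r$ of them. Li and Meng (2021) studied how large $r$ should be, and found that the answer changes sharply when the outcome is a deterministic function of the attributes. We give short, self-contained proofs of all their rate theorems. The main simplification concerns regression trees. The depths to which the training units match the target are jointly independent of each single unit. Conditioning on these depths shows that, without noise, the prediction error is within a factor of four of the expected resolution bias at the depth actually used. Upper and lower bounds then follow together, for all three decay rates at once. The argument also corrects an identity in the original proof and settles the case left open there. With $M$-valued attributes and resolution bias of order $e^{-\xi r}$, the optimal error has order $n^{-\xi/\log M}$ for every $\xi>0$, which is faster than conjectured when $\xi\ge\log M$.

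## 1. Motivation and Simplification

### 1.1 How similar is the most similar?

Suppose we predict a new patient's outcome by averaging over the earlier patients who share the longest initial list of attributes with her. How long will that list be? How much do we lose by ignoring the attributes after it? And does selecting patients for their similarity make them unrepresentative?

The first question is easy when the attributes are independent and uniform on $M$ values: among $n$ patients, the best match has length about $\log_M n$. In a world without noise, one would then expect the error to be comparable to the variance left unexplained by the first $\log_M n$ attributes. The obstacle to proving this is the third question, because the outcome may depend on the attributes in any square-integrable way.

### 1.2 A conditioning that costs nothing

Symmetry removes the obstacle. Learning that two people agree on exactly their first $k$ attributes says something about the pair, but nothing about either person alone. We may therefore condition on all the match lengths. This fixes which units are averaged and leaves the distribution of each unit unchanged. What remains is to expand one square.

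### 1.3 Known rates, and a new one

The central result of Li and Meng (2021), hereafter LM, is their classification of rates in the deterministic world (LM Theorems 3, 5 and 6, in the numbering of the arXiv version). We prove it in full, together with its stochastic counterpart (LM Theorems 2 and 4). No result of LM is assumed.

Section 2 sets up the problem and tabulates the rates. Sections 3 and 4 treat linear models and trees, and Section 5 discusses earlier work. All proofs are in the Appendices, where A3 and A4 contain the main new argument.

## 2. The Multi-Resolution Setting

### 2.1 Prediction error and four kinds of decay

Let $Z_i=(X_i,Y_i)$, $0\le i\le n$, be independent copies of $(X,Y)$, where $X$ is an infinite sequence of covariates and $\mathbb EY^2<\infty$. Unit $0$ is the target and the others are the training units. For $0\le k\le\infty$, let $\mu_k(X)$ be the conditional mean of $Y$ given the first $k$ covariates, and put

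$$v(k)=\mathbb E\{Y-\mu_k(X)\}^2,\qquad \tau^2=v(\infty),\qquad A(k)=v(k)-\tau^2 .$$

The *resolution bias* $A$ is non-increasing. For a prediction $\hat Y_r$ at resolution $r$, define the *estimation error* $\varepsilon(r,n)$ and the excess error $L_n(r)$ by

$$\mathbb E(Y_0-\hat Y_r)^2=\tau^2+A(r)+\varepsilon(r,n)=\tau^2+L_n(r).$$

A sequence $R_n$ is *rate-optimal* for a criterion $F_n$ if $F_n(R_n)=O(\inf_r F_n(r))$. The criterion is $L_n$ unless we say otherwise. We write $a\gtrsim b$ for $b=O(a)$, and $a\asymp b$ when both directions hold. Conditions on $R_n$ are required only for large $n$.

With $\xi>0$, the four regimes of LM are:

- **(H)** Hard thresholding: $A(r)=0$ exactly when $r\ge r_0$, where $r_0\ge1$.
- **(E)** Exponential decay: $A(r)\asymp e^{-\xi r}$.
- **(P)** Polynomial decay: $A(r)\asymp r^{-\xi}$.
- **(L)** Logarithmic decay: $A(r)\asymp(\log r)^{-\xi}$.

Inside a power or logarithm of $r$, read $r$ as $\max(r,2)$. The last three comparisons then hold uniformly over finite $r\ge0$.

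### 2.2 Rates in the stochastic world

When $\tau^2>0$, the estimation error typically behaves like the number of parameters divided by $n$.

**Theorem 1** (LM Theorems 2 and 4). Suppose $\varepsilon(r,n)\asymp b_n(r)$ uniformly in $r$, where $b_n(r)=r^\alpha/n$ with $\alpha>0$, or $b_n(r)=\alpha^r/n$ with $\alpha>1$. Under (H), the optimal rate is $1/n$, attained exactly when $r_0\le R_n=O(1)$. In the other regimes, the optimal rate $h_n$ and the rate-optimal sequences are those in Table 1.

*Table 1. The stochastic world. At resolution $s_n$, bias and estimation error have the same order.*

| $b_n(r)$ | Decay | $h_n$ | $s_n$ | $R_n$ is rate-optimal if and only if |
|---|---|---|---|---|
| $r^\alpha/n$ | (E) | $(\log n)^\alpha/n$ | $\xi^{-1}\log(1/h_n)$ | $R_n\ge s_n-O(1)$ and $R_n=O(\log n)$ |
| | (P) | $n^{-\xi/(\xi+\alpha)}$ | $n^{1/(\xi+\alpha)}$ | $R_n\asymp s_n$ |
| | (L) | $(\log n)^{-\xi}$ | $(nh_n)^{1/\alpha}$ | $\log R_n\gtrsim\log n$ and $R_n=O(s_n)$ |
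| $\alpha^r/n$ | (E) | $n^{-\xi/(\xi+\log\alpha)}$ | $\log n/(\xi+\log\alpha)$ | $R_n=s_n+O(1)$ |
| | (P) | $(\log n)^{-\xi}$ | $\log_\alpha(nh_n)$ | $R_n\gtrsim\log n$ and $R_n\le s_n+O(1)$ |
| | (L) | $(\log\log n)^{-\xi}$ | $\log_\alpha(nh_n)$ | $\log R_n\gtrsim\log\log n$ and $R_n\le s_n+O(1)$ |

LM express the same conditions through an auxiliary sequence, for instance $a_n=R_n/\log n$.

### 2.3 Rates in the deterministic world

Table 2 previews the results for $\tau^2=0$, stated as Theorems 2 and 4 below. Each rate is two-sided, and each condition on $R_n$ is necessary and sufficient.

*Table 2. The deterministic world. For linear regression, $R_n\le n-3$ throughout.*

| Model | Decay | Order of $\inf_rL_n(r)$ | $R_n$ is rate-optimal if and only if |
|---|---|---|---|
| Linear | (H) | $0$ | $R_n\ge r_0$ |
| | (E) | $ne^{-\xi n}$ | $R_n=n-O(1)$ |
| | (P) | $n^{-\xi}$ | $R_n\gtrsim n$ and $\limsup R_n/n<1$ |
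| | (L) | $(\log n)^{-\xi}$ | $\log R_n\gtrsim\log n$ and $\limsup R_n/n<1$ |
| Tree | (H) | $(1-M^{-r_0})^n$ | $R_n\ge r_0$ |
| | (E) | $n^{-\xi/\log M}$ | $R_n\ge\log_Mn-O(1)$ |
| | (P) | $(\log n)^{-\xi}$ | $R_n\gtrsim\log n$ |
| | (L) | $(\log\log n)^{-\xi}$ | $\log R_n\gtrsim\log\log n$ |

## 3. Continuous Predictors: One Projection

### 3.1 The normal linear model

Let the covariates be jointly normal, with every initial block nondegenerate. Let $Y$ be an affine function of them plus independent centered normal noise of variance $\tau^2\ge0$. The prediction $\hat Y_r$ uses least squares on an intercept and the first $r$ covariates. As in LM, the admissible resolutions are $0\le r\le n-3$.

### 3.2 Results with and without variance

**Theorem 2** (containing LM Theorem 3). In this model,

$$\mathbb E(Y_0-\hat Y_r)^2=v(r)\,\frac{n+1}{n}\cdot\frac{n-2}{n-r-2}.\tag{3.1}$$

If $\tau^2=0$, the linear rows of Table 2 hold.

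Formula (3.1) is classical. We obtain it from the length of one projected vector, so no inverse Wishart or Hotelling moments are needed.

The formula also gives $\varepsilon(r,n)=v(r)(r+1-2/n)/(n-r-2)$. For $\tau^2>0$, it follows that $\min\{\varepsilon(r,n),1\}\asymp(r+1)/n$. Truncation at $1$ does not affect errors tending to zero, so the conclusions of Theorem 1 hold with $b_n(r)=r/n$.

## 4. Categorical Predictors: One Conditioning

### 4.1 The regression tree and its exact error

Now let the covariates be independent and uniform on $\{1,\dots,M\}$, where $M\ge2$. The dependence of $Y$ on them is arbitrary. A *cell of depth $k$* is a set of covariate sequences with a prescribed first $k$ entries.

Let $K_i$ be the number of leading covariates on which $X_i$ agrees with $X_0$, and let $K=\max_{1\le i\le n}K_i$. Given $X_0$, each training unit independently falls in the target's depth-$(k+1)$ cell with probability $M^{-k-1}$. Hence

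$$\mathbb P(K\le k)=(1-M^{-k-1})^n\le\exp(-nM^{-k-1}),\tag{4.1}$$

and $K$ is finite almost surely. Fix $r\in\{0,1,\dots,\infty\}$, write $\wedge$ for minimum, and set

$$D_i=K_i\wedge r,\qquad D=(D_1,\dots,D_n),\qquad \kappa=K\wedge r,\qquad I=\{i\ge1:D_i=\kappa\},\qquad N=|I|.$$

LM's highest-resolution imputation estimator is $\hat Y_r=N^{-1}\sum_{i\in I}Y_i$.

**Theorem 3.** Let $\delta=A(\kappa)-A(\kappa+1)$ if $\kappa<r$, and $\delta=0$ if $\kappa=r$. Then

$$\mathbb E\{(Y_0-\hat Y_r)^2\mid D\}=v(\kappa)\Big(1+\frac1N\Big)+\delta\Big\{\frac2{M-1}+\frac{1-1/N}{(M-1)^2}\Big\}.\tag{4.2}$$

In particular,

$$v(\kappa)\le\mathbb E\{(Y_0-\hat Y_r)^2\mid D\}\le4v(\kappa).\tag{4.3}$$

The error formula in LM's Section 4.1 amounts to keeping only the first term of (4.2). It treats the averaged units as draws from the whole depth-$\kappa$ cell, although for $\kappa<r$ they are known to avoid the target's subcell. For example, take $M=2$ and $n=r=1$, and let $Y=\pm1$ according to the first covariate. The squared error is $4$ with probability $1/2$ and zero otherwise, so its mean is $2$, whereas their formula gives $1$. Their rate theorems survive the correction, as we now show.

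### 4.2 Sharp results for the deterministic tree

**Theorem 4.** Let $\tau^2=0$ and $m=\lfloor\log_Mn\rfloor$.

(i) Suppose that $A(k)\le CA(k+1)$ for some $C\ge1$ and all $k$, as is true under each of (E), (P) and (L). There is a constant $C'$, depending only on $C$ and $M$, such that

$$e^{-1}A(r\wedge m)\le L_n(r)\le C'A(r\wedge m)\qquad\text{for all }n\ge1,\ 0\le r\le\infty .$$

(ii) Under (H), $L_n(r)\ge A(r_0-1)$ for $r<r_0$. For $r\ge r_0$,

$$A(r_0-1)(1-M^{-r_0})^n\le L_n(r)\le4A(0)(1-M^{-r_0})^n .$$

Consequently, the tree rows of Table 2 hold.

Part (i) describes the entire error curve up to constants: it follows the resolution bias down to depth $\log_Mn$ and is flat afterwards. In all four regimes, $R_n=\infty$ is rate-optimal.

The theorem contains LM Theorem 6 and LM Theorem 5(i), and it implies every error rate guaranteed by the rest of LM Theorem 5. It also decides their open case. Under (E), LM obtained the upper bounds $n^{-1}\log n$ for $\xi=\log M$ and $n^{-1}$ for $\xi>\log M$, and conjectured that these are sharp. Neither is. For instance, if $M=2$ and the covariates encode the binary digits of $Y\in[0,1]$, then $A(r)=4^{-r}/12$ and the optimal error has order $n^{-2}$.

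### 4.3 Recovering the earlier bounds

Parts (ii)–(iv) of LM Theorem 5 are phrased as the optimization of a particular upper bound on $L_n$. Theorem 4 makes that bound unnecessary for finding the rates. We recover it nevertheless, with the constant given in their Appendix A5, so that their statement is proved in full. Define

$$\bar\varepsilon(r,n)=\frac{2M}{n}\sum_{k=0}^rM^kv(k).$$

**Theorem 5.** In the tree model:

(i) $\varepsilon(r,n)\le\bar\varepsilon(r,n)$.

(ii) If $\tau^2=0$, the optimal rate $h_n$ and the rate-optimal sequences for the criterion $A(r)+\bar\varepsilon(r,n)$ are those in Table 3.

(iii) If $\tau^2>0$, then $\varepsilon(r,n)\asymp\min\{M^r/n,1\}$ uniformly in $r$. Hence the conclusions of Theorem 1 hold with $b_n(r)=M^r/n$.

*Table 3. Optimizing the upper bound $A+\bar\varepsilon$ when $\tau^2=0$.*

| Decay | $h_n$ | $s_n$ | $R_n$ is rate-optimal if and only if |
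|---|---|---|---|
| (E), $\xi>\log M$ | $1/n$ | $\xi^{-1}\log n$ | $R_n\ge s_n-O(1)$ |
| (E), $\xi=\log M$ | $(\log n)/n$ | $\xi^{-1}\log(1/h_n)$ | $R_n\ge s_n-O(1)$ and $R_n=O(\log n)$ |
| (E), $\xi<\log M$ | $n^{-\xi/\log M}$ | $\log_Mn$ | $R_n=s_n+O(1)$ |
| (P) | $(\log n)^{-\xi}$ | $\log_Mn$ | $R_n\gtrsim\log n$ and $R_n\le s_n+O(1)$ |
| (L) | $(\log\log n)^{-\xi}$ | $\log_Mn$ | $\log R_n\gtrsim\log\log n$ and $R_n\le s_n+O(1)$ |

## 5. Looking Back and Ahead

### 5.1 What has become simpler

The framework, the estimators and the rate theorems are due to LM, building on Meng (2014). Theirs is the only earlier proof of the classification that we know. For trees, they expand the error cell by cell and develop six auxiliary lemmas. They then optimize an upper bound in each regime, and prove separate lower bounds by contradiction along subsequences on which $M^r/n$ converges.

Here the true rates in both directions follow from (4.1) and (4.3) alone. That route needs no reciprocal binomial moments, no subsequences and no separate arguments for the three decay rates. The remaining optimizations, in Tables 1 and 3, all follow from the familiar device of balancing a decreasing term against an increasing one.

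### 5.2 Least squares and leverage

Exact prediction errors under normal designs go back at least to Stein (1960). Breiman and Freedman (1983) treated the model with infinitely many normal covariates, without an intercept. The ingredients of our proof of (3.1) are also known: the leave-one-out identity (Allen, 1974), its dummy-variable form, and the distribution of normal leverages (see Belsley, Kuh and Welsch, 1980). Expressing the risk through the target's leverage among $n+1$ units is the viewpoint of Mourtada (2022, Theorem 2). We claim no novelty for these ideas.

### 5.3 Nearest neighbors and digital trees

The tree estimator is a nearest-neighbor rule for the common-prefix distance, with ties averaged. Controlling the distribution of a selected neighbor is the role of the domination condition of Stone (1977). Györfi, Pestov, Walk and Weiss (2026) study that distribution in metric spaces without distance ties. In our setting ties are common, but symmetry makes the distribution exactly that of the population, even given all the distances.

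Formula (4.1) is the standard depth calculation for random tries (see Knuth, 1973, Section 6.3). The reciprocal binomial bound used for Theorem 5 is also standard (Györfi et al., 2002, Lemma 4.1). For rates of noiseless estimation of smooth functions on Euclidean space, see Kohler and Krzyżak (2013).

### 5.4 What remains

We have not revisited LM's separate theorem on reordering covariates, or their remarks on rates in probability. Our tree argument uses their assumption of uniform covariates. With unequal category probabilities, a long match is evidence that the target has common attribute values, so the independence behind Theorem 3 fails. Finding the right replacement for $A(r\wedge m)$ in that case is a natural next question.

# Appendices

## A1. Proof of Theorem 1

**Lemma A1.** Let each $b_n$ be nonnegative and non-decreasing. Suppose that $A(s_n)\asymp b_n(s_n)\asymp h_n$ for some integers $s_n\ge0$. Then $\inf_r\{A(r)+b_n(r)\}\asymp h_n$, and $R_n$ is rate-optimal for $A+b_n$ exactly when

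$$A(R_n)=O(h_n)\quad\text{and}\quad b_n(R_n)=O(h_n).\tag{A1.1}$$

*Proof.* If $r\le s_n$, then $A(r)\ge A(s_n)$. If $r\ge s_n$, then $b_n(r)\ge b_n(s_n)$. So the infimum is at least of order $h_n$, and $r=s_n$ attains that order. A sum of two nonnegative terms is $O(h_n)$ exactly when both terms are. ∎

In each row of Table 1, substitution gives $A(s_n)\asymp b_n(s_n)\asymp h_n$, and rounding $s_n$ changes these quantities by bounded factors. The last column is (A1.1) solved for $R_n$: the condition on $A$ gives the lower restriction and the condition on $b_n$ gives the upper one.

Under (H), $L_n(r)\ge A(r_0-1)>0$ for $r<r_0$. For $r\ge r_0$, $nL_n(r)$ has order $r^\alpha$ or $\alpha^r$. This is bounded away from zero, and is bounded above exactly when $r$ is. ∎

## A2. Proof of Theorem 2

**The formula.** By normality, $\mu_r$ is affine, and the residuals $\zeta_i=Y_i-\mu_r(X_i)$ are independent $\mathcal N(0,v(r))$ variables, independent of the first $r$ covariates of all units. An invertible affine change of those covariates does not alter $\hat Y_r$, so we take them to be independent standard normal.

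Work in $\mathbb R^{n+1}$, with coordinates indexed by the units $0,\dots,n$. Let $V$ be the span of $\mathbf 1$ and the $r$ covariate columns. Let $u=(1,0,\dots,0)$, and let $q$ be the projection of $u$ onto $V^\perp$. The training design has full column rank almost surely, so $u\notin V$ and $q\ne0$.

Regress $y=(Y_0,\dots,Y_n)$ on $V$ and $u$ together. The coefficient of $u$ is free to fit unit $0$ exactly. Hence the other coefficients are those of the training fit, and the coefficient of $u$ is $Y_0-\hat Y_r$. The vector $q$ is orthogonal to $V$ and to the residual of this regression, so

$$\langle q,\zeta\rangle=\langle q,y\rangle=(Y_0-\hat Y_r)\|q\|^2 .$$

Since $q$ is independent of $\zeta$, we get $\mathbb E(Y_0-\hat Y_r)^2=v(r)\,\mathbb E\|q\|^{-2}$.

The centered covariate columns are independent standard normal vectors in the $n$-dimensional space $\mathbf 1^\perp$. Thus $V^\perp$ is a uniformly random subspace of $\mathbf 1^\perp$ of dimension $n-r$. The component of $u$ in $\mathbf 1^\perp$ has squared length $n/(n+1)$. By rotation invariance, we may instead fix the subspace and give this component the direction of a standard normal vector. Therefore

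$$\|q\|^2\overset d=\frac n{n+1}\cdot\frac S{S+T},\qquad S\sim\chi^2_{n-r}\text{ and }T\sim\chi^2_r\text{ independent}.$$

Finally, $\mathbb E(1+T/S)=1+r/(n-r-2)=(n-2)/(n-r-2)$, which proves (3.1).

**The rates.** If $\tau^2=0$, then (3.1) gives $L_n(r)\asymp A(r)/(1-r/n)$ uniformly in $0\le r\le n-3$. Case (H) is immediate. Under (E), (P) and (L), the ratio of $L_n(r)$ to the rate claimed in Table 2 has respective orders

$$\frac{e^{\xi(n-r)}}{n-r},\qquad\Big(\frac nr\Big)^{\xi}\frac1{1-r/n},\qquad\Big(\frac{\log n}{\log r}\Big)^{\xi}\frac1{1-r/n}.$$

The first is at least $\xi$, and is bounded exactly when $n-r$ is bounded. Each of the others is a product of two factors that are at least $1$, so it is bounded exactly when both factors are. These are the conditions in Table 2. They are met by $r=n-3$ in the first case and by $r=\lfloor n/2\rfloor$ in the other two. ∎

## A3. Proof of Theorem 3

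**The depths are independent of each unit.** For $i\ge1$ and finite $k\le r$, uniformity gives

$$\mathbb P(D_i\ge k\mid Z_0)=\mathbb P(D_i\ge k\mid Z_i)=M^{-k}.$$

So $D_i$ is independent of $Z_0$, and also of $Z_i$. Given $Z_0$, the pairs $(Z_j,D_j)$, $j\ge1$, are independent. It follows that $D$ is independent of $Z_0$, and that $(D_j)_{j\ne i}$ is independent of $(Z_0,Z_i)$, hence of $(Z_i,D_i)$. Thus $D$ is independent of each single $Z_i$, $0\le i\le n$.

**Expanding the square.** Condition on $D$, which fixes $\kappa$, $I$ and $N$, and put $\zeta_i=Y_i-\mu_\kappa(X_i)$. The units in $I$ lie in the target's depth-$\kappa$ cell, and every unit retains its original law. Hence

$$Y_0-\hat Y_r=\zeta_0-\frac1N\sum_{i\in I}\zeta_i,\qquad \mathbb E(\zeta_i^2\mid D)=v(\kappa)\quad(0\le i\le n).\tag{A3.1}$$

Let $\Delta=\mu_{\kappa+1}(X_0)-\mu_\kappa(X_0)$ if $\kappa<r$, and $\Delta=0$ otherwise. Orthogonality of conditional expectations gives $\mathbb E(\zeta_0\Delta\mid D)=\mathbb E(\Delta^2\mid D)=\delta$.

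Given $Z_0$ as well as $D$, the variables $\zeta_i$, $i\in I$, are independent, and each has mean $-\Delta/(M-1)$. To verify the mean, consider the two cases.

- If $\kappa=r$, unit $i$ is drawn from the whole depth-$\kappa$ cell, on which $Y-\mu_\kappa$ has mean zero.
- If $\kappa<r$, unit $i$ is drawn from the $M-1$ equally likely subcells other than the target's. The means of $Y-\mu_\kappa$ on all $M$ subcells sum to zero, and the mean on the target's subcell is $\Delta$.

Therefore, for distinct $i,j\in I$,

$$\mathbb E(\zeta_0\zeta_i\mid D)=-\frac\delta{M-1},\qquad \mathbb E(\zeta_i\zeta_j\mid D)=\frac\delta{(M-1)^2}.$$

Squaring the first identity in (A3.1) and taking conditional expectations now gives (4.2). Since $0\le\delta\le v(\kappa)$ and $M\ge2$, its right side lies between $v(\kappa)$ and $v(\kappa)\{(1+1/N)+2+(1-1/N)\}=4v(\kappa)$. ∎

## A4. Proof of Theorem 4

With $\tau^2=0$, averaging (4.3) gives

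$$\mathbb EA(K\wedge r)\le L_n(r)\le4\,\mathbb EA(K\wedge r).\tag{A4.1}$$

(i) Since $M^{m+1}\ge n+1$, (4.1) gives $\mathbb P(K\le m)\ge\{n/(n+1)\}^n\ge e^{-1}$. On this event $A(K\wedge r)\ge A(m\wedge r)$, which proves the lower bound.

For the upper bound, $A(K\wedge r)\le A(m\wedge r)$ when $K\ge m$. When $K=m-j$ with $j\ge1$, we have $A(K\wedge r)\le C^jA(m\wedge r)$. By (4.1) and $n\ge M^m$, this event has probability at most $\exp(-M^{j-1})$. So we may take

$$C'=4\Big\{1+\sum_{j\ge1}C^j\exp(-M^{j-1})\Big\}<\infty .$$

Because $A(r\wedge m)=\max\{A(r),A(m)\}$, the optimal rate is $A(m)$, attained exactly when $A(R_n)=O(A(m))$. Substituting (E), (P) and (L) gives the last three rows of Table 2.

(ii) If $r<r_0$, then $A(K\wedge r)\ge A(r_0-1)$. If $r\ge r_0$, then $A(K\wedge r)$ vanishes on $\{K\ge r_0\}$ and lies between $A(r_0-1)$ and $A(0)$ on $\{K<r_0\}$. The latter event has probability $(1-M^{-r_0})^n$. Now (A4.1) gives the stated bounds, and hence the remaining row of Table 2. ∎

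## A5. Proof of Theorem 5

For finite $k$, let $N_k=\#\{i\ge1:K_i\ge k\}$, which is binomial with parameters $n$ and $M^{-k}$.

(i) On $\{\kappa=r\}=\{N_r>0\}$, the conditional error (4.2) equals $v(r)(1+1/N_r)$. Using (4.3) elsewhere, we obtain

$$\varepsilon(r,n)\le v(r)\,\mathbb E\frac{\mathbf 1\{N_r>0\}}{N_r}+4\sum_{k<r}v(k)\,\mathbb P(K=k),$$

where the first term is absent if $r=\infty$. With $p=M^{-r}$,

$$\mathbb E\frac{\mathbf 1\{N_r>0\}}{N_r}\le\mathbb E\frac2{N_r+1}=2\int_0^1(1-p+pt)^n\,dt\le\frac{2M^r}n .$$

Also, (4.1) and $e^x\ge2x$ give $\mathbb P(K=k)\le M^{k+1}/(2n)$. Inserting these two bounds proves (i).

(ii) We apply Lemma A1 to $b_n(r)=\bar\varepsilon(r,n)$, which is non-decreasing in $r$. Under (E), it has order $1/n$ if $\xi>\log M$, and order $(r+1)/n$ if $\xi=\log M$. Substitution gives the first two rows of Table 3.

In the other three cases, let $g(k)$ be $M^k$ times the relevant decay function, $e^{-\xi k}$, $k^{-\xi}$ or $(\log k)^{-\xi}$. The ratio $g(k+1)/g(k)$ tends to a finite limit greater than $1$. Hence $g(k)\le c\rho^{\,r-k}g(r)$ for all $k\le r$, with constants $c$ and $\rho<1$. Summing over $k$ gives

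$$b_n(r)\asymp g(r)/n\asymp A(r)M^r/n .$$

So $b_n(m)\asymp A(m)$ for $m=\lfloor\log_Mn\rfloor$, and the lemma applies with $h_n\asymp A(m)$. By the geometric growth of $g$, the condition $b_n(R_n)=O(h_n)$ means $R_n\le m+O(1)$. The condition $A(R_n)=O(A(m))$ is the one already solved in Table 2. Together they give the last three rows of Table 3.

(iii) Part (i) gives $\varepsilon(r,n)=O(M^r/n)$, and (4.3) gives $\varepsilon(r,n)\le4v(0)$.

Conversely, (4.2) and $v(\kappa)\ge v(r)\ge\tau^2$ give $\varepsilon(r,n)\ge\tau^2\,\mathbb E(1/N)$. Put $j=r\wedge m$. The event $\{N_j>0\}$ has probability at least $1-e^{-1}$, and on it $N\le N_j$. By the Cauchy–Schwarz inequality,

$$\mathbb E\frac1N\ge\mathbb E\frac{\mathbf 1\{N_j>0\}}{N_j}\ge\frac{\mathbb P(N_j>0)^2}{\mathbb EN_j}\ge(1-e^{-1})^2\,\frac{M^j}n\ge(1-e^{-1})^2\min\Big\{\frac{M^r}n,\frac1M\Big\}.$$

This is the matching lower bound. ∎
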